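\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand\KAT{\ensuremath{\mathsf{KAT}}}
\newcommand\RKAT{\ensuremath{\mathsf{RKAT}}}
\renewcommand\P{\ensuremath{\mathsf{P}}}
\newcommand\B{\ensuremath{\mathsf{B}}}
\newcommand\imp{\mathbin{\rightarrow}}
\newcommand\GS{\mathrm{GS}}
\newcommand\tp{\mathrm{tp}}
\newcommand\sem[1]{[\![#1]\!]}
\newcommand\cB{\mathcal{B}}
\newcommand\cL{\mathcal{L}}
\newcommand\cU{\mathcal{U}}
\newcommand\cV{\mathcal{V}}
\newcommand\cW{\mathcal{W}}
\newcommand\cY{\mathcal{Y}}
\newcommand\edge[1]{\xrightarrow{#1}}
\newcommand\pass{\rightsquigarrow}

\begin{document}

\title{A Dichotomy for the Elimination of Hypotheses\\ in Relational Kleene Algebra}
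\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Hypotheses $r=0$ can be eliminated from Horn formulas of Kleene algebra with
tests, and Hardin asked which other forms of hypotheses can. We answer this
question, over relational interpretations, for forms $e\leq f$ in which $e$ is
fixed up to tests on its first and last steps, and $f$ is any loop-free program
that performs at least one action. A finite collection of such forms can be
eliminated if and only if its left-hand sides have no \emph{rigid cycle}, a
decidable condition on regular languages. Without a rigid cycle, the finite
model property also holds. With one, a single finite set of hypotheses has
undecidable consequences, whether we use arbitrary, $*$-continuous or relational
algebras. As a special case, the elimination of $r=0$ extends to all hypotheses
$uru\leq f$, where $r$ is arbitrary and $u$ is the universal regular expression.
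\end{abstract}

\section{Introduction}

Kleene algebra with tests (\KAT) turns questions about the control flow of
programs into equations, and these equations can be decided. Most arguments
about actual programs also use facts about the instructions. We may know that an
instruction $p$ aborts a computation and undoes its effects, or that any
interleaving of $p$ and $q$ can be replaced by one that runs each at most once.
Writing $u$ for the program that runs any sequence of instructions, these facts
are
\[ upu\leq p \qquad\mbox{and}\qquad (p+q)(p+q)^*\leq p+q+pq+qp\enspace. \]
To use a finite set $E$ of such facts, we must decide \emph{Horn formulas}
$E\imp s=t$. This is impossible in general \cite{Koz02}. Moreover, the answer
depends on whether we work with all algebras (\KAT), the $*$-continuous ones
($\KAT^*$), or algebras of binary relations (\RKAT), which give the usual
semantics of programs.

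For some $E$, the Horn formula can be converted into an equation. The basic
example is due to Cohen \cite{Coh94}, and to Kozen and Smith \cite{KS96} when
tests are present. Hardin proved it in the following form.

\begin{thm}[\cite{Har05a}]
\label{thm:hardin}
Let $\mathsf{C}$ be \KAT, $\KAT^*$ or \RKAT. For any finite set $E$ of hypotheses,
\[ \mathsf{C}\models E\wedge r=0\imp s=t \iff
   \mathsf{C}\models E\imp s+uru=t+uru\enspace. \]
\end{thm}

His paper ends by asking which other forms of hypotheses can be eliminated, and
whether they can be eliminated together with others. Many sufficient conditions
are now known \cite{HK02,KM14,DKPP19,PRW24}. Chung and Kapp\'e \cite{CK26} give
partial reductions for linear hypotheses, and Nakamura \cite{Nak25} eliminates
hypotheses over relations by adding a loop operator to the language. An exact
boundary is known for commutativity conditions: they lead to undecidability in
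general \cite{Kuz23,AZG24}, and the theory is decidable precisely when
commutation is transitive \cite{XZKW26}.

We determine the boundary for arbitrary regular left-hand sides. The form $r=0$
fixes the right side of an inequality and leaves the left side free. We fix the
left sides, up to tests on their first and last steps, and let the right sides
range over loop-free programs that perform at least one action. Our main result,
Theorem~\ref{thm:main}, says that eliminability, decidability and the finite
model property over \RKAT\ then coincide. They hold exactly when the left sides
have no \emph{rigid cycle}. Informally, a rigid cycle is a periodic word that the
hypotheses can consume piece by piece without ever being able to skip a period.

The positive half yields new eliminable forms, such as $uru\leq f$ and
$puruq\leq f$ for arbitrary $r$, and bounds on loops over nested sets of
instructions. The first two can be added to any set of hypotheses that the
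theorem eliminates (Corollary~\ref{cor:modular}), and $r=0$ is the case
$uru\leq 0$. This half cannot hold for $\KAT^*$ in general, where hypotheses
$p\leq q_1+\cdots+q_n$ already give undecidability \cite{DKPP19}. It does hold
there for linear hypotheses (Corollary~\ref{cor:linear}). The negative half holds
for all three classes.

The proof of the positive half describes a state by what the hypotheses can
observe of its future and of its past. We show that each kind of observation
generates a Noetherian topology, and that models can be glued along states. The
finitely many maximal descriptions then form a model. We use Nash-Williams'
minimal bad sequences \cite{NW63} in a topological form, as in \cite{GL13,Lop23},
and an induction on $\mathcal{J}$-classes in the manner of Simon \cite{Sim90}.
Related finiteness arguments appear for lossy channels \cite{AJ96}, for graph
classes described by finite monoids \cite{DRT10}, and for transitive modal logics
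\cite{GKWZ06,Pia26}. When every left side has at most one step, relational
decidability also follows from known results on guarded logics \cite{BCS15}. The
negative half uses one reliable and one lossy stack. It detects losses by a final
count, an idea found in \cite{May03}; see \cite{SZ19} for a related use of a
pushdown.

\section{Preliminaries}

We refer to \cite{Koz97} for the axioms of \KAT.

\subsection{Guarded Strings and Relational Models}

Terms are built from a finite set $\P=\{p_1,\ldots,p_n\}$ of atomic programs and
a finite set $\B$ of atomic tests, and $u=(p_1+\cdots+p_n)^*$. An \emph{atom} is
a truth assignment to $\B$, regarded as a test. A \emph{guarded string} of length
$k$ is a product $\alpha_0q_1\alpha_1\cdots q_k\alpha_k$ of atoms $\alpha_i$ and
atomic programs $q_i$. Each term $t$ denotes a regular set $\GS(t)$ of guarded
strings, and a term can be computed for each such set. We have $\KAT\models s=t$
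iff $\GS(s)=\GS(t)$, and in a $*$-continuous algebra $t$ is the supremum of
$\GS(t)$ \cite{KS96}.

A \emph{step} is a guarded string of length one, and $\Delta$ is the set of
steps. We identify guarded strings of positive length with the words over
$\Delta$ in which adjacent atoms agree. For regular $\Lambda\subseteq\Delta^+$,
we write $[\Lambda]$ for a term denoting the guarded strings that belong to
$\Lambda$.

A \emph{model} is a set of points, each labelled with an atom, together with an
edge relation $\edge{p}$ for each $p\in\P$. Every path spells a guarded string. A
\emph{$t$-path} is one that spells a member of $\GS(t)$, and $t$ is interpreted
as the set of pairs joined by a $t$-path. Validity in \RKAT\ is truth in all
models.

\subsection{Elimination of Hypotheses}

\begin{defi}
A finite set $E$ of hypotheses can be \emph{eliminated} if from each term $t$ we
can compute a term $t^E$ such that
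\[ \GS(t^E)=\{\sigma \mid \RKAT\models E\imp\sigma\leq t\}\enspace. \]
It has the \emph{finite model property} if every formula $E\imp s=t$ that fails
in a model fails in a finite one.
\end{defi}

If $E$ can be eliminated, then $t=t^E$ holds in every model of $E$, and so
\begin{equation}
\label{eq:elim}
\RKAT\models E\imp s=t \iff \KAT\models s^E=t^E\enspace.
\end{equation}

\begin{defi}
A \emph{summary} is a term $f$ such that $\GS(f)$ is finite and contains no
string of length $0$. (So $0$ is a summary.) A hypothesis is \emph{linear} if it
has the form $[\Lambda]\leq 0$, or the form $[\Lambda]\leq\tau$ for a guarded
string $\tau$ of positive length that has the same first and last atoms as every
guarded string in $\Lambda$.
\end{defi}

A linear hypothesis is a rewrite rule on guarded strings. A factor in $\Lambda$
is replaced by $\tau$, or else causes the whole string to be replaced by $0$. The
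next lemma is a special case of the construction underlying \cite{Har05b}.

\begin{lem}
\label{lem:linear}
Let $E$ be a finite set of linear hypotheses and $\sigma$ a guarded string. In
each of \KAT, $\KAT^*$ and \RKAT, the formula $E\imp\sigma\leq t$ is valid iff
$\sigma$ rewrites in finitely many steps to $0$ or to a member of $\GS(t)$.
\end{lem}

\begin{proof}
A rewrite from $\sigma$ to $\sigma'$ gives $\KAT\models E\imp\sigma\leq\sigma'$.
Conversely, suppose there is no rewriting as in the statement. Start with a path
that spells $\sigma$, from a source to a sink. Whenever $[\Lambda]\leq\tau$ is in
$E$ and a $[\Lambda]$-path joins $x$ to $z$, add a $\tau$-path from $x$ to $z$
with fresh interior. Do this one path at a time, so that every demand is
eventually met.

The graph remains acyclic, and every point lies on a path from source to sink. A
new path from source to sink uses the new segment once, so it spells a rewrite of
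the string spelled by an old one. Hence all such paths spell strings obtained
from $\sigma$ by rewriting. The limit therefore satisfies $E$, including the
hypotheses $[\Lambda]\leq 0$, and has no $t$-path from source to sink.
\end{proof}

\subsection{Noetherian Families}

A sequence of sets $U_0,U_1,\ldots$ is \emph{bad} if it has \emph{witnesses}
$x_n\in U_n\setminus\bigcup_{i<n}U_i$. A family of subsets of $X$ is
\emph{Noetherian} if it contains no bad sequence. Equivalently, every union of
its members is a union of finitely many of them.

\begin{lem}
\label{lem:noeth}
A finite union of Noetherian families is Noetherian. So is the image of a
Noetherian family under a map that preserves unions, and so is the topology that
a Noetherian family generates.
\end{lem}

\begin{proof}
The first two claims are immediate. For the third, Alexander's subbase lemma
shows that every subspace is compact.
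\end{proof}

In a Noetherian topology, descending chains of closed sets are finite. It follows
that the space is a finite union of \emph{irreducible} closed sets, that is,
nonempty closed sets that are not the union of two smaller ones. Finitely many
open sets that each meet an irreducible set have a common point in it. See
\cite{GL13} for these facts.

\subsection{Finite Monoids}

Let $S$ be a finite monoid. We write $m^\omega$ for the idempotent power of $m$.
We call $m$ a \emph{factor} of $m'$ if $m'\in SmS$. A \emph{$\mathcal{J}$-class}
is a maximal set of elements that are factors of one another. We will use the
\emph{stability} of finite monoids \cite{Pin86}: if $mm'$ is in the
$\mathcal{J}$-class of $m$, then $m\in mm'S$, and if it is in the
$\mathcal{J}$-class of $m'$, then $m'\in Smm'$.

\section{Main Results}

\subsection{The Dichotomy}

\begin{defi}
Let $\cL$ be a finite family of regular languages. A \emph{right rigid cycle} in
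$\cL$ consists of $k\geq 1$ languages $L_i\in\cL$, not necessarily distinct, and
nonempty words $v_i,w_i$, all indexed modulo $k$, such that for every $i$,
\[ v_iw_i\in L_i \qquad\mbox{but}\qquad
   v_iw_i\,(w_{i+1}\cdots w_{i+k})^j\notin L_i\mbox{ for all $j\geq 1$}\enspace. \]
A \emph{left rigid cycle} is a right rigid cycle in the family of reversed
languages. A \emph{rigid cycle} is one of either kind.
\end{defi}

\begin{defi}
Let $\cL$ be a family of regular subsets of $\P^+$. An \emph{$\cL$-hypothesis} is
an inequality $[\Lambda]\leq f$, over any set $\B$ of tests, where $f$ is a
summary and, for some $L\in\cL$ and $\Delta_1,\Delta_2\subseteq\Delta$, the
language $\Lambda$ consists of the words over $\Delta$ that begin in $\Delta_1$,
end in $\Delta_2$, and whose atomic programs spell a word of $L$.
\end{defi}

For instance, if $e$ is a regular expression for $L$, then $e\leq f$ and
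$bec\leq f$ are $\cL$-hypotheses, for any tests $b,c$.

\begin{thm}
\label{thm:main}
For a finite family $\cL$ of regular subsets of $\P^+$, the following are
equivalent.
\begin{enumerate}
\item[(i)] $\cL$ has no rigid cycle.
\item[(ii)] Every finite set of $\cL$-hypotheses can be eliminated.
\item[(iii)] Every finite set of $\cL$-hypotheses has the finite model property.
\item[(iv)] For every finite set $E$ of $\cL$-hypotheses, it is decidable whether
$\RKAT\models E\imp s=t$.
\end{enumerate}
Condition (i) is decidable. If it fails, there is a finite set $E$ of linear
$\cL$-hypotheses for which the validity of $E\imp\sigma=0$, given a guarded
string $\sigma$, is undecidable in each of \KAT, $\KAT^*$ and \RKAT.
\end{thm}

\begin{exa}
A language $\P^*R\,\P^*$ cannot occur in a rigid cycle, since it contains every
extension of each of its words. If $A_1\subseteq\cdots\subseteq A_n\subseteq\P$,
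then $\{A_1^+,\ldots,A_n^+\}$ has no rigid cycle: consider an index of the cycle
at which the alphabet is largest. This remains true if the languages also impose
conditions modulo some number on the counts of letters.

On the other hand, $v=p$ and $w=q$ form a rigid cycle of length one for each of
$pq$, $(pq)^+$ and $\P^*pq$, and symmetrically $pq\,\P^*$ has a left rigid cycle.
The family $\{p^+,q^+\}$ has the rigid cycle $v_0=w_0=p$, $v_1=w_1=q$. Thus the
forms $p^+\leq f$ and $q^+\leq f$ can each be eliminated, but not together.
\end{exa}

The theorem classifies forms. An individual hypothesis with a rigid left side,
such as $pq\leq 0$, may still be eliminable.

We prove the positive half more generally, allowing tests anywhere.

\begin{defi}
A finite set of hypotheses is \emph{flexible} if each of them has the form
$b\leq f$ or $[\Lambda]\leq f$, with $b$ a test and $f$ a summary, and the family
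of the languages $\Lambda\subseteq\Delta^+$ has no rigid cycle.
\end{defi}

\begin{thm}
\label{thm:positive}
Every flexible set $E$ can be eliminated, by one algorithm that takes $E$ as part
of its input, and has the finite model property.
\end{thm}

Theorem~\ref{thm:positive} is proved in Sections~\ref{sec:patterns}
and~\ref{sec:finite}, and the undecidability claim in Section~\ref{sec:undec}.

\subsection{Patterns}
\label{sec:patterns}

Fix a finite monoid $S$ such that $S^+=S\setminus\{1\}$ is closed under products.
Fix also a set $\cY$ of subsets of $S^+$ that is \emph{absorbing}: whenever
$k\geq1$ and $m_i\in Y_i\in\cY$, with indices modulo $k$, there is an $i$ such
that
\[ m_i\,(m_{i+1}\cdots m_{i+k})^\omega\in Y_i\enspace. \]

\begin{defi}
An \emph{$S$-graph} is a set $X$ with relations $R_m$, for $m\in S$, such that
$R_1$ is the identity and $R_m\circ R_{m'}\subseteq R_{mm'}$. If $x\,R_m\,y$, we
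say that $x$ \emph{reaches} $y$ with value $m$.

Given a family $\cU$ of subsets of $X$, a \emph{pattern} over $\cU$ is a finite
rooted tree in which each node carries a \emph{condition}, which is a finite
intersection of members of $\cU$, and each edge carries a member of $\cY$. A
\emph{match} assigns to each node a point that satisfies its condition, and to
each edge a value from its label, so that the point of each parent reaches the
point of each child with the assigned value. We write $\sem{\varphi}$ for the set
of points assigned to the root by matches of $\varphi$, and $\varphi_\nu$ for the
subtree at the node $\nu$.
\end{defi}

\begin{lem}
\label{lem:patterns}
In any $S$-graph, if $\cU$ is Noetherian, then so is the family of all sets
$\sem{\varphi}$, for $\varphi$ a pattern over $\cU$.
\end{lem}

\begin{proof}
Let $F\subseteq S$ be nonempty and closed under factors. We prove the lemma for
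all $S$-graphs in which $R_m$ is empty for $m\notin F$, by induction on $|F|$. If
$F=\{1\}$, no pattern with an edge has a match, and Lemma~\ref{lem:noeth}
applies. Otherwise choose a lowest $\mathcal{J}$-class $J\subseteq F$. Then
$1\notin J$, every element of $F$ with a factor in $J$ belongs to $J$, and
$F\setminus J$ is closed under factors.

\medskip\noindent\emph{Step 1: A bounded number of blocks.}
Given a match, divide each branch, starting at the root, into successive shortest
segments whose values have their product in $J$. Call these \emph{blocks}; the
end of a branch may be left over. The \emph{$c$-frontier} is the set of nodes at
which a $c$th block ends. We claim the following.

\begin{quote}
For every Noetherian family $\cV$ and every $c\geq1$, there is a Noetherian
family $\cW$ with this property. Suppose a match of $\varphi$ at $x$ sends each
node $\mu$ of its $c$-frontier into a set $V_\mu\in\cV$. Let $\varphi'$ be
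$\varphi$ without the nodes strictly below this frontier. Then $x$ lies in some
$W\in\cW$ such that every point of $W$ has a match of $\varphi'$ that sends each
$\mu$ into $V_\mu$ and has a product in $J$ on each of the original blocks in
$\varphi'$.
\end{quote}

It suffices to prove this for $c=1$ and then iterate. Consider the $S$-graph
$X\times(F\setminus J)$, in which $(x,g)\,R_m\,(y,gm)$ when $x\,R_m\,y$ and
$gm\in F\setminus J$. The induction hypothesis applies to it. As conditions, use
the preimages of the members of $\cU$ and the sets
\[ \mathrm{Exit}(Y,V)=\{(x,g)\mid x\,R_m\,y \mbox{ and } gm\in J
   \mbox{ for some } m\in Y,\ y\in V\}\enspace, \]
where $Y\in\cY$ and $V$ is a finite intersection of members of $\cU\cup\cV$. This
family is Noetherian by Lemma~\ref{lem:noeth}. Let $\cW$ consist of the sets
$\{x\mid(x,1)\in\sem{\psi}\}$, for patterns $\psi$ over it.

Given $\varphi$ and its match, form $\psi$ by deleting each frontier node $\mu$
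together with its subtree. At the parent of $\mu$, add the condition
$\mathrm{Exit}(Y,V_\mu\cap U)$, where $Y$ labels the edge into $\mu$ and $U$ is
the condition at $\mu$. The set $W$ defined by $\psi$ is as required.

\medskip
In the next two steps we assume that $X$ is \emph{graded}: each point has a grade
in $J$, and if $x$ has grade $g$ and $x\,R_m\,y$, then $y$ has grade $gm$. We add
the finitely many grade classes to $\cU$. We need only consider patterns that
prescribe a grade at each node, since the set defined by any other pattern is a
finite union of sets defined by these. Let $\Diamond\varphi$ be the set of points
that reach $\sem{\varphi}$.

\medskip\noindent\emph{Step 2: If $\cB$ is a set of patterns closed under
subtrees and $\{\Diamond\varphi\mid\varphi\in\cB\}$ is Noetherian, then so is
$\{\sem{\varphi}\mid\varphi\in\cB\}$.}

Give $X$ the Noetherian topology generated by these sets $\Diamond\varphi$. A
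closed set contains everything that its points reach, so restricting to it does
not affect matches. Suppose the claim fails, and let $K$ be a minimal closed set
on which the sets $\sem{\varphi}$ are not Noetherian. Then $K$ is irreducible,
since if it were a union of two smaller closed sets, one of them would contain
infinitely many witnesses of a bad sequence. We work inside $K$ for the rest of
this step.

Let $\cV$ consist of the sets $\sem{\varphi}\cup O$, with $\varphi\in\cB$ and $O$
open and nonempty. Suppose that $\sem{\varphi_n}\cup O_n$ is a bad sequence with
witnesses $x_n$. Only finitely many $x_n$ lie in $O_n$, because the topology is
Noetherian. The other witnesses with $n>0$ show that the sets $\sem{\varphi}$ are
not Noetherian on $K\setminus O_0$, contrary to the minimality of $K$. So $\cV$
is Noetherian. Obtain $\cW$ from Step~1 with $c=|J|^2+1$. We will show that each
$\sem{\varphi}$ with $\varphi\in\cB$ is a union of members of $\cW$, which
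contradicts the choice of $K$.

Take a match of $\varphi$ at $x$. The sets $\Diamond\varphi_\nu$ are open and
nonempty, so their intersection $O$, over all nodes $\nu$, is nonempty. Step~1,
with $V_\mu=\sem{\varphi_\mu}\cup O$, gives a set $W\ni x$. To see that
$W\subseteq\sem{\varphi}$, let $\rho$ be the match of $\varphi'$ that Step~1
provides at some point of $W$. Call a node $\nu$ other than the root
\emph{repairable} if the point of its parent reaches $\sem{\varphi_\nu}$ with a
value in the label of the edge into $\nu$. It suffices to find a repairable node
on the branch to each frontier node $\mu$ with $\rho(\mu)\in O$. Indeed, we can
then rematch the whole subtrees at the topmost repairable nodes, and every
remaining frontier node $\mu$ already has its point in $\sem{\varphi_\mu}$.

There are $c$ blocks on the branch to such a $\mu$. Under $\rho$, two of them
start at the same grade $g$ and have the same product $h$. Let $e$ be the product
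from the start of the first to the start of the second. Then $e\in J$, $ge=g$ and
$e\in hS$. By stability,
\[ e\in Sg \qquad\mbox{and}\qquad h\in eS\enspace. \]
The first of these, with $ge=g$, gives $ee=e$.

Apply absorption to the edges whose values multiply to $e$. We get an edge into
some node $\nu$, with label $Y$ and value $m$, such that
$m(m''m'm)^\omega\in Y$. Here $m'$ and $m''$ are the products before and after
that edge, so $e=m'mm''$. As $e$ is idempotent, this says that
\begin{equation}
\label{eq:absorb}
m\,m''\,e\,m'\,m\in Y\enspace.
\end{equation}
Since $\rho(\mu)\in O$, it reaches some $z\in\sem{\varphi_\nu}$. The grade of $z$
is the one prescribed at $\nu$, which is $gm'm$. Let $d$ be the value obtained by
going from the start of the second block along the branch to $\rho(\mu)$, and
from there to $z$. Then $gd=gm'm$, and $e\in Sg$ gives $ed=em'm$. Also
$d\in hS\subseteq eS$, so $d=ed=em'm$. The point of the parent of $\nu$ reaches
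$z$ with value $mm''d$, which lies in $Y$ by \eqref{eq:absorb}. So $\nu$ is
repairable.

\medskip\noindent\emph{Step 3: The lemma holds for graded $X$.}

By Step~2, it suffices to show that the family of all $\Diamond\varphi$ is
Noetherian. If it is not, choose a bad sequence
$\Diamond\varphi_0,\Diamond\varphi_1,\ldots$ in which each $\varphi_n$ in turn
has as few nodes as possible. Let $H_n$ be the complement of
$\bigcup_{i<n}\Diamond\varphi_i$. It contains everything its points reach, so
there is a point $x_n\in H_n\cap\sem{\varphi_n}$.

Let $Z=\{(x,n)\mid x\in H_n\}$ be the disjoint union of the graded $S$-graphs
$H_n$. As conditions on $Z$, use the preimages of the members of $\cU$ and the
sets $Z_n=\{(x,l)\in Z\mid l\geq n\}$. These form a Noetherian family. Let
$\psi^{(n)}$ be $\psi$ with the condition $Z_n$ added at every node, and let
$\cB$ consist of the patterns $\psi^{(n)}$ for which $\psi$ is a proper subtree
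of $\varphi_n$.

Suppose that the sets $\Diamond\psi_j^{(n_j)}$ form a bad sequence from $\cB$.
Passing to a subsequence, assume $n_0<n_1<\cdots$. The $j$th witness projects to
a point of $H_{n_0}\cap\Diamond\psi_j$ that is outside $\Diamond\psi_i$ for all
$i<j$. Hence
\[ \Diamond\varphi_0,\ldots,\Diamond\varphi_{n_0-1},
   \Diamond\psi_0,\Diamond\psi_1,\ldots \]
is bad in $X$, contrary to the choice of $\varphi_{n_0}$. So Step~2 applies in
$Z$, and the sets defined by the patterns in $\cB$ form a Noetherian family.

Each $\sem{\varphi_n^{(n)}}$ is a finite intersection of conditions and of
preimages of these sets under the relations $\bigcup_{m\in Y}R_m$. By
Lemma~\ref{lem:noeth}, the sets $\sem{\varphi_n^{(n)}}$ cannot form a bad
sequence. But the points $(x_n,n)$ are witnesses that they do.

\medskip\noindent\emph{Step 4: The general case.}

Let $\hat X$ consist of the pairs $(x,g)$ such that $g\in J$ and some point
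reaches $x$ with value $g$. Put $(x,g)\,R_m\,(y,gm)$ whenever $x\,R_m\,y$. Here
$gm\in F$, hence $gm\in J$, so $\hat X$ is a graded $S$-graph. A pattern matches
at $(x,g)$ iff it matches at $x$. If $X_J$ is the projection of $\hat X$ to $X$,
then by Step~3 the family $\cV$ of all sets $\sem{\varphi}\cap X_J$ is
Noetherian. Every match sends its $1$-frontier into $X_J$. So Step~1, with $c=1$
and $V_\mu=\sem{\varphi_\mu}\cap X_J$, shows that each $\sem{\varphi}$ is a union
of members of one Noetherian family $\cW$.
\end{proof}

\subsection{Eliminating Flexible Hypotheses}
\label{sec:finite}

Fix a flexible set $E$ and a term $t$. We will construct one finite model of $E$
that refutes every inequality $\sigma\leq t$ that does not follow from $E$.

Take a deterministic automaton for $\GS(t)$ that reads pairs $\alpha p$ and
accepts according to its last state and the last atom. A \emph{colour} is a pair
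$(\alpha,Q)$ of an atom and a set of states. It is \emph{initial} if $Q$ contains
the start state, and \emph{rejecting} if no state in $Q$ accepts $\alpha$. A
colouring of a model is \emph{legal} if it respects atoms and, for each edge
$\edge{p}$ from colour $(\alpha,Q)$ to colour $(\beta,Q')$, reading $\alpha p$
takes $Q$ into $Q'$.

In a legal colouring, no $t$-path leads from an initial point to a rejecting one.
Conversely, if a model has no $t$-path from $x$ to $z$, colour each point with
the states that result from paths to it from $x$. This is legal, $x$ is initial,
and $z$ is rejecting. Therefore:
\begin{quote}
$(*)$\quad $\RKAT\not\models E\imp\sigma\leq t$ iff some legally coloured model
of $E$ has a $\sigma$-path from an initial point to a rejecting point.
\end{quote}

Let $\eta:\Delta^*\to S$ be a homomorphism onto a finite monoid that recognizes
each language $\Lambda$ of $E$ and sends only the empty word to $1$. Let $\cY^+$
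and $\cY^-$ consist, respectively, of the sets
\[ \{m\in S^+\mid gm\in\eta(\Lambda)\} \qquad\mbox{and}\qquad
   \{m\in S^+\mid mg\in\eta(\Lambda)\} \]
for these $\Lambda$ and all $g\in S^+$. Then $\cY^+$ is absorbing. Otherwise,
choose words $v_i,w_i$ that represent the elements $g_i,m_i$ of a counterexample,
and repeat the sequence $n$ times, where all $n$th powers in $S$ are idempotent.
The result is a right rigid cycle. Symmetrically, $\cY^-$ is absorbing for the
opposite monoid.

Let $T$ be the first-order theory of legally coloured models with additional
relations $R_m$ such that:
\begin{enumerate}
\item the relations $R_m$ form an $S$-graph;
\item an edge that spells the step $\delta$ belongs to $R_{\eta(\delta)}$;
\item if $[\Lambda]\leq f$ is in $E$ and $m\in\eta(\Lambda)$, then every pair in
$R_m$ is joined by an $f$-path;
\item the hypotheses $b\leq f$ of $E$ hold.
\end{enumerate}
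This is a finite theory, because each $\GS(f)$ is finite. Every model of $T$
satisfies $E$. Every legally coloured model of $E$ becomes a model of $T$ when
$R_m$ relates the ends of the paths whose image under $\eta$ is $m$. Models of
$T$ are closed under disjoint unions.

A \emph{forward pattern} is a pattern over the colour classes with labels in
$\cY^+$. A \emph{backward pattern} has labels in $\cY^-$ and is matched along the
converse relations. Both are expressed by positive existential formulas. The
\emph{type} $\tp(x)$ of a point in a model of $T$ is the set of forward and
backward patterns that match at $x$. It determines the colour of $x$.

\begin{lem}
\label{lem:types}
There are finitely many maximal types, and every type is contained in one of
them. For each type $a$, there is a first-order formula $\psi_a(x)$ that
expresses $\tp(x)\subseteq a$ in all models of $T$.
\end{lem}

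\begin{proof}
Take a model of $T$ that realizes every type. By Lemma~\ref{lem:patterns},
applied once in each direction, the sets defined by the patterns generate a
Noetherian topology on it. Write it as a finite union of irreducible closed sets.
For each of these, the patterns that match somewhere in it are finitely
satisfiable together, so by compactness they all belong to one type. Every type
is contained in one of these finitely many types. Finally, the union of the sets
$\sem{\varphi}$ with $\varphi\notin a$ is a finite union, and $\psi_a$ defines
its complement.
\end{proof}

\begin{lem}[Gluing]
\label{lem:glue}
Let $\pi$ be a path ending at $x$, and $\pi'$ a path starting at $y$, in models
of $T$. (Either may have length $0$.) Let $a$ be a type that contains $\tp(x)$
and $\tp(y)$. Then some model of $T$ has a path that spells the steps of $\pi$
followed by those of $\pi'$, in which the type of each point contains that of the
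corresponding original point, and the type of the junction contains $a$.
\end{lem}

\begin{proof}
Take an $\omega$-saturated model $M$ of $T$ that contains both paths and a point
$w$ of type $a$. Write $z\preceq^+z'$ if every forward pattern that matches at
$z$ matches at $z'$. By saturation, this is a simulation: if $z\preceq^+z'$ and
$z$ reaches $z_1$ with a value in $Y\in\cY^+$, then $z'$ reaches some
$z_1'\succeq^+z_1$ with a value in $Y$. Define $\preceq^-$ symmetrically.

Take three copies $M^-,M^0,M^+$ of $M$, and define \emph{passes} between them by
\[ z^-\pass z'^{\,0}\ \mbox{ if } z\preceq^-z'\enspace, \qquad
   z'^{\,0}\pass z^+\ \mbox{ if } z\preceq^+z'\enspace. \]
Passes preserve colours. On the union of the copies, put $\xi\edge{p}\zeta$ if
$\xi\pass^*\xi'$ and $\zeta'\pass^*\zeta$ for some edge $\xi'\edge{p}\zeta'$
within one copy. For $m\neq1$, put $\xi\,R_m\,\zeta$ if $\zeta$ can be reached
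from $\xi$ by a sequence of passes and of $R$-pairs within copies, whose values
have product $m$. The colouring is legal, and axioms 1, 2 and 4 hold.

To check axiom 3, suppose that $\xi\,R_m\,\zeta$ with $m\in\eta(\Lambda)$. It
suffices to find $\xi'$ and $\zeta'$, related within one copy by a value in
$\eta(\Lambda)$, such that $\xi\pass^*\xi'$ and $\zeta'\pass^*\zeta$. The
$f$-path from $\xi'$ to $\zeta'$ has at least one edge, so its ends can then be
moved to $\xi$ and $\zeta$.

Write $m=m_-m_0m_+$ according to the three copies. If only one of these factors
differs from $1$, we are done. Otherwise, we move the whole sequence into $M^0$.
If $m_-\neq1$, then $m_0m_+\neq1$, so the set of all $m_-'\in S^+$ with
$m_-'m_0m_+\in\eta(\Lambda)$ belongs to $\cY^-$. The simulation $\preceq^-$
replaces the part in $M^-$ by a pair in $M^0$ with such a value $m_-'$, starting
at a point $\xi'$ with $\xi\pass\xi'$. If $m_-=1$, put $m_-'=1$. Next, if
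$m_+\neq1$, then $m_-'m_0\neq1$, and $\preceq^+$ replaces the part in $M^+$ in
the same way. So we have a model of $T$.

Now take $\pi$ in $M^-$ and $\pi'$ in $M^+$, and replace the end $x^-$ of the
first and the start $y^+$ of the second by $w^0$. This gives a path, because
$x^-\pass w^0\pass y^+$. Types can only have grown, since patterns are positive.
\end{proof}

Let $N$ be the following finite coloured model. Its points are the maximal types.
It has an edge $a\edge{p}a'$ iff some model of $T$ has an edge $x\edge{p}y$ with
$\tp(x)=a$ and $\tp(y)=a'$.

\begin{lem}
\label{lem:forth}
If $x\edge{p}y$ in a model of $T$ and $\tp(x)\subseteq a\in N$, then $N$ has an
edge $a\edge{p}a'$ with $\tp(y)\subseteq a'$.
\end{lem}

\begin{proof}
Gluing at $x$ gives an edge $x'\edge{p}y'$ with $\tp(x')=a$ and
$\tp(y')\supseteq\tp(y)$. Choose a maximal type $a'\supseteq\tp(y')$ and glue at
$y'$. By maximality, the types of the ends are now exactly $a$ and $a'$.
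\end{proof}

\begin{lem}
\label{lem:model}
$N$ is a legally coloured model of $E$.
\end{lem}

\begin{proof}
Legality is a property of single edges, so it is inherited. Let $e\leq f$ be in
$E$, and let $a_0,\ldots,a_k$ be an $e$-path in $N$. Glue representatives of its
edges together one at a time. Since maximal types cannot grow, we obtain an
$e$-path $x_0,\ldots,x_k$ in a model of $T$ with $\tp(x_i)=a_i$. That model has
an $f$-path from $x_0$ to $x_k$. By Lemma~\ref{lem:forth}, $N$ has an $f$-path
from $a_0$ to a type that contains $a_k$, and this type must be $a_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Search for a finite legally coloured model $N'$ of $E$, possibly empty, together
with formulas $\psi_a(x)$ for $a\in N'$, and first-order proofs from $T$ that
\begin{itemize}
\item every point satisfies some $\psi_a$;
\item every point that satisfies $\psi_a$ has the colour of $a$;
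\item if $\psi_a(x)$ and $x\edge{p}y$, then $\psi_{a'}(y)$ for some $a'$ with
$a\edge{p}a'$ in $N'$.
\end{itemize}
By Lemmas~\ref{lem:types}, \ref{lem:forth} and~\ref{lem:model}, and the
completeness theorem, the search terminates. Whichever $N'$ it finds, every path
in a model of $T$ has a copy in $N'$ with the same steps and colours. By $(*)$,
we have $\RKAT\not\models E\imp\sigma\leq t$ exactly when $N'$ has a
$\sigma$-path from an initial point to a rejecting one. These $\sigma$ form a
regular set, and we take $t^E$ to be a term for its complement among the guarded
strings. Finally, if $E\imp s\leq t$ is not valid in \RKAT, then $\GS(s)$
contains such a $\sigma$, and $s\leq t$ fails in $N'$.
\end{proof}

\subsection{Undecidability from a Rigid Cycle}
\label{sec:undec}

We start from a standard undecidable problem. Let $\Gamma$ be a finite alphabet
containing $\flat$ and $\sharp$, and let $\theta:\Gamma^2\to\Gamma$ satisfy
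$\theta(\sharp,a)=\theta(a,\sharp)=\sharp$. A nonempty input word $\gamma$
determines an array. Row $0$ is $\gamma\flat\flat\cdots$, and a row
$a_1a_2\cdots$ is followed by $a_1'a_2'\cdots$, where $a_j'=\theta(a_{j-1}',a_j)$
and $a_0'=\flat$. For a suitable fixed $\theta$, the set of inputs for which
$\sharp$ occurs in the array is recursively enumerable and undecidable. Indeed,
each entry can hold a symbol of a configuration of a universal Turing machine,
together with the last two such symbols read from the preceding row. Each row
then computes the next configuration, shifted by one place, and $\sharp$ marks
halting.

We compute this array with a nondeterministic machine. A configuration
$\lambda\mid\rho$ consists of two nonempty sequences of cells, separated by a
\emph{gap}. Each cell holds a symbol and a bit. The symbols on the left are
$\vdash$, $\natural$ and the members of $\Gamma$. Those on the right are
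$\dashv$, $\$$, the token $\bullet$, and a copy $\bar a$ of each $a\in\Gamma$. A
configuration \emph{points right} if the two bits next to the gap agree, and
\emph{points left} otherwise.

A move first deletes the cell next to the gap on the side to which the
configuration points. The cells $x\mid y$ that are now next to the gap then
select a rule from the table below, which may insert cells between them. Here
$\bar\natural$ means $\bar\flat$, and $\theta({\vdash},a)$ means
$\theta(\flat,a)$.
\[
\begin{array}{c|c|l|l|c}
 & \mbox{pointed} & x\mid y & \mbox{result} & \mbox{now points}\\ \hline
1 & \mbox{right} & \natural\mid\bullet & \natural\,\natural\mid{\bullet}\,{\bullet}\,{\bullet} & \mbox{right}\\
2 & \mbox{right} & \natural\mid\bullet & \natural\,\natural\mid\$\,{\bullet} & \mbox{left}\\
3 & \mbox{left} & x\in\Gamma\cup\{\natural\},\ y\in\bar\Gamma\cup\{\$\} & x\mid\bar x\,y & \mbox{left}\\
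4 & \mbox{left} & {\vdash}\mid\bar a & {\vdash}\mid\bar a\,\bar a & \mbox{right}\\
5 & \mbox{right} & x\in\Gamma\cup\{{\vdash}\},\ y=\bar a & x\,\theta(x,a)\mid\bar a & \mbox{right}\\
6 & \mbox{right} & x\in\Gamma,\ y=\$ & x\,x\mid\$ & \mbox{left}\\
7 & \mbox{right} & \sharp\mid\$\mbox{, with equal bits} & \mbox{no insertion} & \mbox{right}\\
8 & \mbox{either} & x\in\Gamma,\ y=\bullet & \mbox{no insertion} & \\
9 & \mbox{right} & x\in\Gamma,\ y={\dashv} & \mbox{accept} &
\end{array}
\]
In rules 1 and 2, the cells inserted on the right get bits that alternate,
continuing from $y$. In each of rules 1--6, the one remaining new cell gets the
bit that produces the stated direction. The initial configuration is
${\vdash}\,\gamma\,\natural\mid\bullet^{|\gamma|+1}\,{\dashv}$, with bits that
alternate on each side and agree at the gap. In a \emph{lossy} run, a move to the
left may delete any positive number of cells next to the gap.

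\begin{lem}
\label{lem:machine}
If $\sharp$ occurs in the array for $\gamma$, the machine has an accepting run
without losses. If it has an accepting lossy run, then $\sharp$ occurs in the
array.
\end{lem}

\begin{proof}
Rules 1 and 2 choose a length $n>|\gamma|$. They produce a tape of $n$ cells on
the left, followed by one spare cell, and leave
$\$\,\bullet^{n-1}\,{\dashv}$ on the right. The machine then works in rounds.
Rule 3 copies the tape to the right side, rule 4 turns around, and rule 5 copies
the tape back while computing the next row. Rule 6 starts another round. Without
losses, a round computes the first $n$ entries of the next row and flips the bit
of each tape cell. A loss strictly shortens the tape, and no round lengthens it.

The rounds can end only by rule 7, when the last tape cell holds $\sharp$. After
that, only rules 8 and 9 apply. The bits of $\$\,\bullet^{n-1}$ alternate, so the
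configuration points left whenever a new token arrives at the gap. At least one
tape cell is therefore deleted for each of the $n-1$ tokens, and rule 9 requires
one more to remain. Thus acceptance implies that the tape still had $n$ cells
when rule 7 was used. So no round had a loss, and $\sharp$ occurs in the array.

Conversely, if $\sharp$ occurs, then for large $n$ the $n$th entry is $\sharp$ in
all sufficiently late rows. Its bit flips in every round, so rule 7 eventually
applies. The bits of the tape alternate, so rule 8 deletes exactly one tape cell
per token, and the machine accepts.
\end{proof}

\begin{lem}
\label{lem:undec}
If $\cL$ has a rigid cycle, then there are a finite set $E$ of linear
$\cL$-hypotheses and guarded strings $\sigma_\gamma$, computable from $\gamma$,
such that in each of \KAT, $\KAT^*$ and \RKAT, the formula
$E\imp\sigma_\gamma=0$ is valid iff $\sharp$ occurs in the array for $\gamma$.
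\end{lem}

\begin{proof}
By symmetry, assume a right rigid cycle $L_i,v_i,w_i$. Repeating it if necessary,
assume that its length $k$ is at least $2$. Give each cell a \emph{phase} modulo
$k$, so that on each side of the gap the phases increase by one from left to
right. Inserted cells continue the numbering of their side.

We encode a configuration as a guarded string. Choose $\B$ large enough to
provide distinct atoms for all left cells, all right cells, and all pairs of a
left and a right cell, as well as a filler atom. (A cell now consists of a
symbol, a bit and a phase.) Write down the atoms of the cells in order, and join
consecutive ones by the following words over $\P$.
\begin{itemize}
\item Two left cells are joined by $v_0$, and a right cell of phase $i$ is joined
to the next by $w_i$. The interior atoms of these words are fillers.
\item The cells $x_1\mid y_1$ at the gap are joined by $v_i$ if they point right
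and $y_1$ has phase $i$, and by $w_0$ if they point left. The interior atoms of
this word are the pair $(x_1,y_1)$.
\end{itemize}
The first step of the gap determines $x_1$ and $y_1$, and it can occur in an
encoding only as the first step of the gap. The same holds for the last step.

For each pair $x_1\mid y_1$, we put the following hypotheses $[\Lambda]\leq\tau$
into $E$.
\begin{itemize}
\item Suppose the pair points right, and $y_1$ has phase $i$. Let $x=x_1$, take
any right cell $y$ of phase $i+1$, and take any rule for $x\mid y$ after a move
to the right. Then $\Lambda$ requires a word in $L_i$, the first step of the gap
$x_1\mid y_1$ as its first step, and $y$ as its last atom.
\item Suppose the pair points left, and $x_1$ has phase $i$. Let $y=y_1$, take
any left cell $x$ of phase $i-1$, and take any rule for $x\mid y$ after a move to
the left. Then $\Lambda$ requires a word in $L_0$, $x$ as its first atom, and the
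last step of the gap $x_1\mid y_1$ as its last step.
\end{itemize}
In both cases $\tau$ is the encoding of the result of the rule, from $x$ to $y$,
except that it is $0$ for rule 9. These are linear $\cL$-hypotheses.

Since $v_iw_i\in L_i$ for all $i$, every move without loss is a rewrite of
encodings. Conversely, consider any rewrite of an encoding. If it is of the first
kind, the rewritten factor begins at the gap and ends at a right cell of phase
$i+1$. Its word is therefore $v_iw_i(w_{i+1}\cdots w_{i+k})^j$ for some
$j\geq 0$. Rigidity forces $j=0$, so exactly one cell is deleted. If it is of the
second kind, the factor ends at $y_1$ and begins at a left cell other than $x_1$,
so the rewrite is a move of a lossy run.

Let $\sigma_\gamma$ encode the initial configuration. The claim follows from
Lemmas~\ref{lem:linear} and~\ref{lem:machine}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
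The words $v_iw_i$ and $v_iw_i(w_{i+1}\cdots w_{i+k})^j$ have the same first and
last letters. So a rigid cycle among the languages $\Lambda$ of a set of
$\cL$-hypotheses becomes a rigid cycle in $\cL$ when the atoms are erased. Hence
(i) implies (ii) and (iii), by Theorem~\ref{thm:positive}, and (ii) implies (iv),
by \eqref{eq:elim}.

If (i) fails, Lemma~\ref{lem:undec} gives the last claim of the theorem and
refutes (iv). It also refutes (iii), since finite countermodels would enumerate
the inputs for which $\sharp$ does not occur.

To decide (i), take a homomorphism $\eta$ from $\P^*$ onto a finite monoid $S$
that recognizes every $L\in\cL$. Form a graph on $S\times S$ with an edge from
$(m',mm'')$ to $(m'm,m'')$ whenever $m\in\eta(\P^+)$ and, for some
$g\in\eta(\P^+)$ and $L\in\cL$,
\[ gm\in\eta(L) \qquad\mbox{and}\qquad gm(m''m'm)^\omega\notin\eta(L)\enspace. \]
The two coordinates record the products before and after a position in a cycle. A
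right rigid cycle thus gives a nonempty path from $(1,h)$ to $(h,1)$, for some
$h$. Conversely, such a path gives a right rigid cycle after we choose
representing words and repeat the sequence an idempotent number of times, as in
Section~\ref{sec:finite}. Left rigid cycles are detected symmetrically.
\end{proof}

\subsection{Other Hypotheses and $*$-Continuous Algebras}

Theorem~\ref{thm:main} says when two forms can be eliminated together: the union
of their left sides must have no rigid cycle. Some forms never create one.

\begin{cor}
\label{cor:modular}
Add to a flexible set any finite number of hypotheses of the forms
\[ b\leq f\enspace,\qquad bpc\leq f\enspace,\qquad uru\leq f\enspace,\qquad
   puruq\leq f\enspace, \]
where $b,c$ are tests, $p,q$ are atomic programs, $r$ is any term, and $f$ is a
summary. The result is equivalent to a flexible set. It can therefore be
eliminated, and has the finite model property.
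\end{cor}

\begin{proof}
A set of steps contains no product of two nonempty words, so it cannot occur in a
rigid cycle. If $R$ is the set of strings of positive length in $\GS(uru)$, then
$uru=b+[\Delta^*R\,\Delta^*]$ for some test $b$. Similarly, $puruq=[\Lambda]$,
where $\Lambda$ consists of the words that begin with a $p$-step, end with a
$q$-step, and have a factor in $\GS(puruq)$. Both languages contain every
extension of one of their words that has the same first and last letters. So
neither can occur in a rigid cycle.
\end{proof}

\begin{cor}
\label{cor:linear}
If $E$ is a flexible set of linear hypotheses, then
\[ \KAT^*\models E\imp s=t \iff \RKAT\models E\imp s=t \iff
   \KAT\models s^E=t^E\enspace. \]
\end{cor}

\begin{proof}
In both classes, $E\imp s\leq t$ is valid iff $E\imp\sigma\leq t$ is valid for
every $\sigma\in\GS(s)$. Apply Lemma~\ref{lem:linear} and \eqref{eq:elim}.
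\end{proof}

Without tests, this applies to hypotheses $e\leq w$, where $w$ is a nonempty word
and $e$ denotes a set of nonempty words. If the left sides have no rigid cycle,
then the closure of a regular language under the hypotheses, in the sense of
\cite{DKPP19,PRW24}, is regular and computable.

\section{Conclusion and Further Questions}

For forms of hypotheses given by their left sides, one decidable condition
governs elimination, decidability and the finite model property over relational
interpretations. In particular, no such form has a decision procedure unless it
can be eliminated. Hypotheses $r=0$ are the simplest case of $uru\leq f$, and,
like them, these can be added to every flexible set.

Several questions remain. Does Theorem~\ref{thm:positive} hold for all right
sides? Our proof uses the finiteness of $\GS(f)$ for compactness, and the absence
of strings of length $0$ for gluing; in particular, it does not cover the form
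$cp=c$ of \cite{HK02}. Can \KAT\ be added to the equivalences of
Corollary~\ref{cor:linear}? How does the boundary change if tests are allowed
only at the two ends of a left side, given that Lemma~\ref{lem:undec} also tests
the second and the next-to-last state? Finally, our algorithm is an unbounded
search, and we do not know how large $t^E$ must be.

\end{document}
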